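\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfF}{\mathbf F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\calf}{\mathcal F}
\newcommand{\calo}{\mathcal O}
\newcommand{\calp}{\mathcal P}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calt}{\mathcal T}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quad}{Quad}

\title[Maschke's Theorem and Interpolation Categories]
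{Maschke's Theorem and Interpolation Categories for Smoothly Approximable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_n$ be finite groups acting on finite sets $X_n$ with a bounded number of orbits on $m$-tuples
for each $m$, and let $k_n$ be algebraically closed fields whose ultraproduct has characteristic zero.
The modules $k_n[X_n]$ generate a tensor category, the interpolation category of the sequence.
Harman and Snowden determined this category for classical groups over a finite field,
and asked for the same for other smoothly approximable groups.
We prove that the category is always pre-Tannakian,
that it is semisimple exactly when no orbit length vanishes in the ultraproduct,
and that it is determined by the associated measure whenever this measure is quasi-regular.
As a consequence, the two structure theorems of Harman and Snowden hold for classical groups over
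all finite rings of prime power order, including the prime two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $G_n$, for $n\geq 1$, be a finite group acting on a non-empty finite set $X_n$.
We assume that, for each $m$, the number of orbits of $G_n$ on $X_n^m$ is bounded independently of $n$.
Symmetric groups acting on points and the groups $\Sp_{2n}(\bbZ/p^e)$ acting on vectors have this property.
So do the finite approximations of any \emph{smoothly approximable} oligomorphic group
(cf.~\cite{CH}, \cite{HS-classical}).

Let $k_n$ be algebraically closed fields, let $\calf$ be a non-principal ultrafilter on the set of indices,
and suppose that the ultraproduct $K$ of the $k_n$ has characteristic zero.
The sequence $(k_n[X_n])$ is an object of the ultraproduct of the categories of finite-dimensional
$k_nG_n$-modules.
Following Deligne \cite{deligne}, we define the \emph{interpolation category} $\calt$ to be the full subcategory of
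subquotients of finite direct sums of tensor powers of this object.
The characteristic of $k_n$ is allowed to divide $|G_n|$, so the structure of $\calt$ is a question in modular
representation theory.
Our aim is to answer it in terms of the lengths of orbits.

\subsection{}
The sizes of the fibers of the coordinate projections between orbits give elements of $K$.
They form the \emph{measure} $\mu$ of the sequence (cf.~Subsection~\ref{measure}).
In the terminology of \cite{HS-oligo}, the measure is \emph{regular} if every orbit length is nonzero in $K$,
and \emph{quasi-regular} if this holds for the stabilizer of some tuple.
A $K$-linear abelian rigid symmetric tensor category with $\End({\bf 1})=K$ is \emph{pre-Tannakian}
if its objects have finite length and its morphism spaces have finite dimension.

For symmetric groups, $\calt$ is understood through the work of Deligne \cite{deligne} and Harman \cite{harman}.
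Knop \cite{knop} constructs interpolating categories without ultraproducts, in particular for
general linear groups over finite rings, and decides when they are semisimple.
For the ultraproduct categories of classical groups, Harman and Snowden prove the following
(cf.~\cite{HS-classical} \S 1.1, \S 1.3):

\begin{prop*}
Let $G_n=\Sp_{2n}(\bfF_q)$ and $X_n=\bfF_q^{2n}$ with $q$ odd, and let $t=(q^{2n})\in K$.
Then $\calt$ depends only on $(K,t)$, and it is pre-Tannakian with enough projective objects.
It is semisimple if $t\neq q^{2i}$ for all integers $i\geq 0$.
\end{prop*}

They obtain similar results for the general linear, orthogonal and unitary groups over a finite field.
In \cite{HS-classical} \S 1.4(e) they pose the problem of proving such theorems for further smoothly approximable groups,
or in general.
Classical groups over $\bbZ/p^e$ and the geometry of quadratic forms in characteristic two
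are among the cases named there.

\subsection{}
Our main result needs no hypothesis beyond the bound on the number of orbits (cf.~Theorem~\ref{main2}):

\begin{thm*}
Let $G_n$, $X_n$, $k_n$ and $\calf$ be as above.
\begin{enumerate}
\item[(i)] The category $\calt$ is pre-Tannakian.
\item[(ii)] It is semisimple if and only if $\mu$ is regular.
\item[(iii)] If $\mu$ is quasi-regular, then $\calt$ has enough projective objects,
and it is determined up to tensor equivalence by $K$, the system of orbits and $\mu$.
\end{enumerate}
\end{thm*}

Behind this lies a version of Maschke's theorem in which the order of the group is replaced by the lengths of
its orbits on tuples of bounded size (cf.~Theorem~\ref{main1}):

\begin{thm*}
For every sequence of positive integers $r_1,r_2,\ldots$ there is an integer $c$ with the following property.
Let a finite group $G$ act on a finite set $X$ with at most $r_j$ orbits on $X^j$ for each $j\leq c$,
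and let $k$ be an algebraically closed field of characteristic $\ell>c$.
Then the $kG$-module $k[X]$ has length at most $c$.
If no orbit on $X^c$ has length divisible by $\ell$, then $k[X]$ is semisimple.
\end{thm*}

For a classical group over a finite ring of prime power order the measure is always quasi-regular,
and we obtain the full analogue of the proposition above (cf.~Theorem~\ref{main3}).
For instance, the proposition holds as stated for $\Sp_{2n}(R)$,
where $R$ is any finite commutative local ring with residue field $\bfF_q$ and $q$ may be even
(cf.~Example~\ref{symplectic}).
Quadratic forms in characteristic two are treated in Example~\ref{quadratic}.

The proofs in \cite{HS-classical} rest on the linear independence of the characters of simple objects,
which is verified for the groups at hand.
Here we show instead that it is enough to control the trivial composition factor,
and we reduce this to the case of a simple group.
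There the Brauer homomorphism shows that only the constants lie in the principal block.
The classification of finite simple groups enters through theorems of Kantor-Liebeck-Macpherson and of Liebeck,
and through standard facts on generators and automorphisms.
The passage from regular to quasi-regular measures follows the method of \cite{HS-oligo}.
Two questions are not settled in this paper.
We do not decide whether $\mu$ determines $\calt$ when $\mu$ is not quasi-regular,
a case which occurs for wreath products.
Nor do we classify abstract measures; only those arising from ultraproducts are considered.

\subsection{}
The paper is arranged in the following way.
Section~2 fixes our conventions and gives a criterion for the absence of extra trivial composition factors.
Section~3 studies actions of large simple groups with few orbits on tuples,
and shows how they arise from minimal normal subgroups.
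The results on permutation modules are proved in Section~4, and those on $\calt$ in Section~5.
In the last section we compute the measure for classical groups over finite rings.


\section{Oligomorphic Actions}

\subsection{Basic notations}
For a group $\Gamma$ acting on a set $Y$, we write $Y/\Gamma$ for the set of orbits,
$Y^\Gamma$ for the set of fixed points, and $\Gamma_y$ for the stabilizer of a point or a tuple $y$.
The \emph{rank} of $Y$ is the number of orbits on $Y^2$.

In Sections 2--4, except in Theorem~\ref{main1}, all groups, sets, fields and numbers depend on $n$,
and the index is suppressed.
An assertion is understood to hold for \emph{almost all} $n$, i.e., on a member of $\calf$.
A number is \emph{bounded} if it is at most some constant for almost all $n$.
Otherwise it is \emph{unbounded}, and then it exceeds each constant for almost all $n$.
A bounded non-negative integer is almost everywhere constant, so we may use induction on it.
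Lengths of tuples are always constants.
If an assertion holds for every choice of a sequence of orbits (or points, or subspaces),
then for almost all $n$ it holds for all of them at once, since otherwise we could choose a counterexample for almost every $n$.
Bounds are uniform for the same reason.

Let $\ell$ be the characteristic of $k=k_n$.
Since $K$ has characteristic zero, $\ell$ is either zero or an unbounded prime.
Until the end of Section~4 we assume the latter.

\subsection{Orbits and measures}\label{measure}
A $G$-set $X$ is called \emph{oligomorphic} if $|X^m/G|$ is bounded for each $m$.
It is called \emph{$\ell$-regular} if, for each $m$, no orbit on $X^m$ has length divisible by $\ell$.

Let $X$ be oligomorphic.
The ultraproduct $\calo_m$ of the sets $X^m/G$ is finite.
A map $\alpha\colon\{1,\ldots,m'\}\to\{1,\ldots,m\}$ induces $X^m\to X^{m'}$ and hence $\calo_m\to\calo_{m'}$.
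We call the sets $\calo_m$ with these maps the \emph{system of orbits}.
For $o\in\calo_m$, all fibers of the map from $o$ onto its image have the same size,
which defines an element $\mu(o,\alpha)\in K$.
The function $\mu$ is the \emph{measure}.
Thus $\mu$ is regular if $X$ is $\ell$-regular for $G$,
and quasi-regular if $X$ is $\ell$-regular for $G_x$ for some $j$ and some $x\in X^j$.

\begin{lem}\label{closure}
Let $X$ be an oligomorphic $G$-set.
\begin{enumerate}
\item[(i)] Powers, invariant subsets and quotients of $X$ are oligomorphic,
and $X$ is oligomorphic for the stabilizer of any tuple.
All these actions are $\ell$-regular if $X$ is.
\item[(ii)] The set $X$ is oligomorphic for every subgroup of bounded index.
A $G$-set admitting an equivariant map to $X$ with bounded fibers is oligomorphic.
\item[(iii)] If $X$ is $\ell$-regular, then it is $\ell$-regular for every subnormal subgroup.
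\end{enumerate}
\end{lem}
\begin{proof}
The length of the image of an orbit divides the length of the orbit.
The orbits of $G_x$ on $X^m$ are the fibers over $x$ of the orbits of $G$ on $Gx\times X^m$.
This gives (i).
In (ii) each orbit on $X^m$ gives rise to a bounded number of orbits.
For (iii), a normal subgroup cuts an orbit into orbits of equal length.
\end{proof}

\subsection{Trivial composition factors}
For a finite $\Gamma$-set $Y$, let $\tau_\Gamma(Y)$ be the multiplicity of the trivial module as a composition factor of $k[Y]$.
The kernel of the natural surjection $k[Y]\to k[Y/\Gamma]$ is spanned by the elements $y-gy$.
We say that $Y$ is \emph{$\Gamma$-clean} if this kernel has no trivial composition factor,
i.e., if $\tau_\Gamma(Y)=|Y/\Gamma|$.
A set is clean if and only if each of its orbits is.

\begin{lem}\label{clean}
Let $Y$ be a finite $\Gamma$-set.
\begin{enumerate}
\item[(i)] If $\ell$ does not divide $|\Gamma|$, then $Y$ is $\Gamma$-clean.
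\item[(ii)] If $N$ is normal in $\Gamma$ and $Y$ is $N$-clean, then $\tau_\Gamma(Y)=\tau_\Gamma(Y/N)$.
\item[(iii)] If\/ $\Gamma=N_1\times\cdots\times N_a$ and $Y$ is $N_i$-clean for each $i$, then $Y$ is $\Gamma$-clean.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Maschke's theorem.
In (ii), the kernel of $k[Y]\to k[Y/N]$ has no trivial composition factor for $N$, hence none for $\Gamma$.
The spanning set above shows that a quotient of a clean set is clean.
So in (iii) the set $Y/N_1$ is $N_i$-clean for $i\geq 2$, and it is $\Gamma$-clean by induction on $a$.
Now apply (ii).
\end{proof}

The next lemma uses the Brauer homomorphism on a permutation module, a technique for which we refer to \cite{broue}.

\begin{lem}\label{brauer}
Let $\Gamma$ be transitive on $\Delta$, and let $P$ be a Sylow $\ell$-subgroup of\/ $\Gamma$.
Suppose that no orbit on $\Delta^2$ has length divisible by $\ell$,
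and that $C_\Gamma(P)$ is transitive on $\Delta^P$.
Then $\Delta$ is $\Gamma$-clean.
\end{lem}
\begin{proof}
Let $b=\sum_g b_gg$ be the principal block idempotent of $k\Gamma$.
By Brauer's third main theorem (cf.~\cite{thevenaz} \S 40),
$\sum_{g\in C_\Gamma(P)}b_gg$ is the principal block idempotent of $C_\Gamma(P)$.
Since $P$ is a Sylow subgroup, $C_\Gamma(P)=Z(P)\times C$ with $|C|$ prime to $\ell$.
Hence this idempotent is $|C|^{-1}\sum_{g\in C}g$.
Note that $C$ is transitive on $\Delta^P$.

Let $x,y\in\Delta^P$.
The coefficient of $y$ in $bx$ is the sum of the $b_g$ with $gx=y$.
The group $P$ acts on the set of these $g$ by conjugation, and $b_g$ is constant on its orbits.
So only the elements of $C_\Gamma(P)$ contribute, and the coefficient is $|\Delta^P|^{-1}$.
Every orbit on $\Delta^2$ contains a pair fixed by $P$, and $b$ is central.
Therefore all entries of the matrix of $b$ on $k[\Delta]$ are equal, and $\dim bk[\Delta]=1$.
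As $b$ acts as the identity on the trivial module, we get $\tau_\Gamma(\Delta)=1$.
\end{proof}


\section{Actions of Simple Groups}

\subsection{Standard groups}
A group $T$ is called \emph{standard} if it is of one of the following two kinds:
\begin{itemize}
\item $T=\Alt(V)$, where $V$ is a set of unbounded size $N$;
\item $T$ is $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$, where $V$ has unbounded dimension $N$ over a field $F$ of bounded size.
\end{itemize}
Here $F=\bfF_{q^2}$ in the unitary case and $F=\bfF_q$ otherwise.
For $\Omega(V)$ with $q$ even we require $N$ to be even.
The elementary facts about these groups which we use can be found in \cite{KL} chapter~2.

In the second case let $f$ be the invariant sesquilinear form on $V$.
It is zero for $\SL(V)$ and nondegenerate otherwise;
for $\Omega(V)$ with $q$ even it is alternating.
Let $I(V)$ be the group of linear isometries of $f$.
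A subgroup of $I(V)$ is called \emph{full} if it contains the derived group of $J$, where either $J=I(V)$,
or $q$ is even, $f$ is nondegenerate alternating and $J$ is the orthogonal group of a quadratic form with polarization $f$.
If $V$ is a set, we put $J=I(V)=\Sym(V)$ and use the same definition.
In all cases $[J,J]$ has bounded index in $J$.
Hence $V$ is oligomorphic for each full subgroup (by Witt's theorem, if $V$ is a vector space).

We need the following part of the classification in \cite{KLM} of primitive groups with few orbits on $5$-tuples
(see also \cite{CH} chapter~6).

\begin{prop}[Kantor-Liebeck-Macpherson]\label{KLM}
For each $r$ there is a constant $B$ with the following property.
If an almost simple primitive permutation group has at most $r$ orbits on $5$-tuples,
then its socle has order at most $B$, or is alternating, or is a classical group over a field with at most $B$ elements.
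\end{prop}

\begin{prop}[Aschbacher, Liebeck]\label{large}
Let $F$ be bounded and let $N=\dim V$ be unbounded.
Every irreducible subgroup of $I(V)$ of order at least $|I(V)|^{3/4}$ is full.
\end{prop}
\begin{proof}
By \cite{aschbacher}, an irreducible subgroup not containing the derived group of $I(V)$ either lies in a member of one of the
classes $\mathcal C_2,\ldots,\mathcal C_8$, or belongs to the remaining class of groups which are almost simple modulo scalars.
By \cite{liebeck}, a group of the latter kind has order at most $\max(|F|^{3N},(N+2)!)$ modulo scalars.
The members of $\mathcal C_2,\ldots,\mathcal C_8$ have order at most $|I(V)|^{1/2+o(1)}$,
except for orthogonal groups inside symplectic groups in characteristic two (cf.~\cite{KL} chapter~4).
In this exceptional case we apply the same two theorems to the orthogonal group.
\end{proof}

\subsection{Point stabilizers}

\begin{lem}\label{stabilizer}
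Let $T$ be standard, let $\Delta$ be a transitive oligomorphic $T$-set, and let $H$ be the stabilizer of a point of $\Delta$.
\begin{enumerate}
\item[(i)] If $T=\Alt(V)$, then $H$ has an orbit $V'\subset V$ with bounded complement on which it induces a full group.
\item[(ii)] If $T$ is classical, then there are $H$-invariant subspaces $V_2\subset V_1$ of $V$
such that $\dim V_2$ and $\dim V/V_1$ are bounded, $V_2$ is the radical of $V_1$ when $f\neq0$,
and $H$ induces a full group on $V'=V_1/V_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r$ be the rank of $\Delta$.
Since $|\Delta|^5\leq|\Delta^5/T|\cdot|T|$, there is a constant $B$ with
\begin{equation}\label{order}
|H|\geq B^{-1}|T|^{4/5}.
\end{equation}

(i) If $H$ stabilizes a subset of size $d$, then $\Delta$ maps onto the set of all such subsets,
and so $\min(d,N-d)<r$.
It follows that $H$ has an orbit $V'$ with bounded complement.
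Suppose that $H$ preserves a partition of $V'$ into $a>1$ blocks of size $b>1$.
Exchanging $i\leq b/2$ points between two blocks, or exchanging one point within each of $i\leq a/2$ disjoint pairs of blocks,
shows that the $T$-orbit of this partition has rank at least $\max(a,b)/2$.
This is unbounded, which is impossible.
So $H$ is primitive on $V'$.
By Bochert's theorem (cf.~\cite{DM} theorem 3.3B), a primitive group of degree $d$ which is not full has index at least
$\lfloor(d+1)/2\rfloor!$ in the symmetric group.
Now (i) follows from (\ref{order}).

(ii) Let $A$ be an $H$-invariant subspace, and put $d(g)=\dim A/(A\cap gA)$ for $g\in T$.
This function takes at most $r$ values.
The group $T$ is generated by elements $s$ such that $s-1$ has rank at most $2$,
and $|d(gs)-d(g)|\leq 2$ for these.
Hence $d(g)\leq 2r$ for all $g$.
Each orbit of $T$ on nonzero vectors has at least $|V|/(2|F|)$ elements.
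Averaging $|A\cap gA|$ over $g\in T$, we obtain
\[
|A|\,|F|^{-2r}\leq 1+2|F|\,|A|^2/|V|.
\]
Therefore $A$ has bounded dimension or bounded codimension, with a bound independent of $A$.

As $N$ is unbounded, there is a largest invariant subspace $V_0$ of the first kind and a smallest one $V_1$ of the second kind.
Put $V_2=V_0\cap V_1$.
Every proper invariant subspace of $V_1$ lies in $V_2$, so $V'$ is irreducible.
If $f\neq0$, then $V_1=V_0^\perp$, and $V_2$ is the radical of $V_1$.
The kernel of the action of $H$ on $V'$ has order $|F|^{O(N)}$,
while $\log|T|$ and $\log|I(V')|$ are asymptotic to the same positive multiple of $N^2$.
By (\ref{order}) the group induced on $V'$ has order at least $|I(V')|^{3/4}$,
and it is full by Proposition~\ref{large}.
\end{proof}

\subsection{Fixed points of a Sylow subgroup}

\begin{prop}\label{simple}
Let $T$ be standard.
Every oligomorphic $\ell$-regular $T$-set $\Delta$ is $T$-clean.
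\end{prop}
\begin{proof}
We may assume that $\Delta=T/H$ with $H\neq T$, so that $|\Delta|$ is unbounded.
Let $P\subset H$ be a Sylow $\ell$-subgroup of $T$.
By Sylow's theorem $N_T(P)$ is transitive on $\Delta^P$, with stabilizer $N_H(P)$.
By Lemma~\ref{brauer} it suffices to prove that
\begin{equation}\label{factor}
N_T(P)=C_T(P)N_H(P).
\end{equation}
For each $j$, the group $P$ has a fixed point in every orbit on $j$-tuples of distinct points.
Hence $|\Delta^P|$ is unbounded.

First suppose that $T$ is classical, and keep the notation of Lemma~\ref{stabilizer}.
Since $\ell\nmid q$, we have an orthogonal decomposition $V=V^P\oplus Z$, where $Z=[V,P]$.
The groups $\GL(V_2)$ and $\GL(V/V_1)$ have bounded order, so $P$ acts trivially on $V_2$ and on $V/V_1$.
Thus $Z\subset V_1$ and $Z\cap V_2=0$, and we may write $V'=V'^P\oplus Z$.
Let $E$ be the normalizer of $P$ in $I(Z)$, and let
\[
\rho\colon N_T(P)\longrightarrow E
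\]
be the restriction to $Z$.
The kernel of $\rho$ centralizes $P$ and embeds in $\GL(V^P)$.

Let $\bar H$ be the group induced by $H$ on $V'$, and choose $J\subset I(V')$ with $[J,J]\subset\bar H$
as in the definition of a full group.
We extend the elements of $E$ to $V'$ by the identity on $V'^P$.
Then $E\subset J$.
This needs proof only if $J$ is the group of a quadratic form $Q$ in characteristic two.
In that case $Q|_Z$ is the unique $P$-invariant quadratic form on $Z$ with polarization $f$,
because two such forms differ by the square of a $P$-invariant linear form on $Z$.
So $E$ preserves it.

By the Frattini argument, $N_H(P)$ maps onto the normalizer of $P$ in $\bar H$.
Therefore $\rho(N_H(P))$ contains $E\cap[J,J]$, and
\[
|\Delta^P|=|N_T(P):N_H(P)|\leq|J:[J,J]|\cdot|\GL(V^P)|.
\]
It follows that $\dim V^P$ is unbounded, and then so is $\dim V'^P$.
Hence the elements of $J$ acting trivially on $Z$ represent all cosets of $[J,J]$,
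as these cosets are distinguished by the determinant, the spinor norm or the Dickson invariant.
So each element of $E$ is the restriction to $Z$ of an element of $[J,J]$ which normalizes $P$.
Thus $\rho(N_H(P))=E$, and (\ref{factor}) follows.

Now suppose that $T=\Alt(V)$, and let $Z$ be the set of points moved by $P$.
Then $Z\subset V'$, because $V\smallsetminus V'$ is bounded.
Let $E$ be the normalizer of $P$ in $\Sym(Z)$, and define $\rho$ as before.
The same argument gives $|\Delta^P|\leq 2\,|\Sym(V^P)|$, so $P$ fixes at least two points of $V'$.
Every element of $E$ therefore extends to an element of $\Alt(V')$, and again $\rho(N_H(P))=E$.
\end{proof}

\subsection{Restriction to a smaller standard group}
The following lemma is needed only for actions which are not $\ell$-regular.

\begin{lem}\label{smaller}
A standard group $T$ has a standard subgroup $L$ with the following properties.
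\begin{enumerate}
\item[(i)] Every oligomorphic $T$-set is oligomorphic and $\ell$-regular for $L$.
\item[(ii)] The conjugacy class of the image of $L$ in $T/Z(T)$ is stable under all automorphisms of $T/Z(T)$.
\end{enumerate}
\end{lem}
\begin{proof}
For each constant $i\geq0$, define
\[
u_i=\begin{cases}
N-i, & \text{if $T$ is alternating};\\
q^{2(N-i)}-1, & \text{if $T$ is linear or unitary};\\
q^{2(\lfloor N/2\rfloor-i)}-1, & \text{if $T$ is symplectic or orthogonal}.
\end{cases}
\]
If $\ell$ divides $u_i$ and $u_{i'}$ with $i<i'$, then it divides $i'-i$ or $q^{2(i'-i)}-1$, which is impossible.
So there is a constant $j\geq1$ such that $\ell\nmid u_i$ for each constant $i\geq j$.

If $T$ is alternating, let $L$ be the pointwise stabilizer of $j$ points.
If $T=\SL(V)$, write $V=W\oplus W'$ with $\dim W=2j$, and let $L=\SL(W')$.
Otherwise let $L$ be the pointwise stabilizer of an orthogonal sum of $j$ hyperbolic planes.
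In each case $T$ is transitive on the subsets, decompositions or subspaces used.
The automorphisms of $T/Z(T)$ come from $\Sym(V)$, or from semilinear similarities and, in the linear case, duality.
This proves (ii).

For (i) it is enough to show that a transitive oligomorphic $T$-set $T/H$ has a bounded number of $L$-orbits,
all of length prime to $\ell$.
The number of these orbits is the number of orbits of $H$ on $T/L$.
In the classical case $T/L$ embeds in $(V\oplus V^*)^{2j}$.
With $V'$ as in Lemma~\ref{stabilizer}, the number of fixed vectors of $h\in H$ in $V$ or in $V^*$
is at most $|V|/|V'|$ times the number in $V'$.
By the orbit counting formula, the number of orbits on $T/L$ is at most a bounded multiple of $|V'^{4j}/H|$,
which is bounded.
In the alternating case $T/L$ embeds in $V^j$, and the same argument applies.
Using this for all orbits on tuples, we see that $T/H$ is oligomorphic for $L$.

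Now apply Lemma~\ref{stabilizer} to $L$ and one of its orbits.
The order of a point stabilizer is divisible by the order of a group $[J,J]$,
whose degree or dimension falls short of that of $L$ by a bounded amount.
By the order formulas, $|L|/|[J,J]|$ is a product of powers of $q$, bounded integers, divisors of $u_i$ with $i\geq j$ bounded,
and inverses of such numbers.
It is therefore a unit at $\ell$, and the length of the orbit is prime to $\ell$.
\end{proof}

\subsection{Minimal normal subgroups}

\begin{lem}\label{minimal}
Let $X$ be a faithful transitive oligomorphic $G$-set, and let $M$ be a minimal normal subgroup of $G$ of order divisible by $\ell$.
\begin{enumerate}
\item[(i)] We have $M=T_1\times\cdots\times T_a$, where the $T_i$ are conjugate in $G$ and each is the simple quotient of a standard group.
\item[(ii)] Every orbit of $T_i$ on $X$ is an oligomorphic $T_i$-set.
\item[(iii)] The number of factors $T_i$ which move a given point is bounded.
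\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $M$ is an elementary abelian $\ell$-group, and choose $g\in M$ and $x\in X$ with $gx\neq x$.
An element $h$ fixing $x$ and $gx$ satisfies $hgh^{-1}\in gM_x$, so it fixes all the $\ell$ points $g^ix$.
This contradicts Lemma~\ref{closure}.
Hence $M$ is a product of conjugate non-abelian simple groups $T_i$, whose order is unbounded.

Let $T=T_i$, let $\Delta=Tx$ be an orbit with more than one point, and put $H=T_x$.
We claim that there are $y,z\in\Delta$ such that at most two indices $j$ satisfy $y,z\in T_jx$.
If $H\neq1$, let $y=z$ be a point moved by $H$.
This works because $H$ fixes $T_jx$ pointwise for $j\neq i$.
If $H=1$, let $y=t_1x$ and $z=t_2x$, where $t_1,t_2\in T$ do not commute.
If we had $y=ux$ and $z=vx$ with $u\in T_j$, $v\in T_{j'}$ and $i,j,j'$ distinct, then
\[
t_2t_1x=uvx=vux=t_1t_2x,
\]
which is false.
This proves the claim.
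It follows that a subgroup $A_0$ of index at most $2$ in $G_{(x,y,z)}$ normalizes $T$.
Then $A_0$ preserves $\Delta$, and $\Delta$ is oligomorphic for $A_0$.

Let $\bar A$ be the group induced by $TA_0$ on a primitive quotient $\bar\Delta$ of $\Delta$ with more than one point.
It contains $T$ as a transitive normal subgroup.
If the centralizer of $T$ in $\bar A$ were nontrivial, it would be transitive, and $T$ would act freely on $\bar\Delta$.
Since $T$ is generated by two elements, we would have $|\bar A|\leq|T|\cdot|\Aut(T)|\leq|T|^3$,
and there would be at least $|T|$ orbits on $\bar\Delta^4$.
So $\bar A$ is almost simple, and (i) follows from Proposition~\ref{KLM}.

In particular the outer automorphism group of $T$ has bounded order.
Put $D=N_T(H)/H$, and let $T\times D$ act on $\Delta=T/H$ by left and right multiplication.
The elements of $A_0$ which induce inner automorphisms of $T$ form a subgroup of bounded index,
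and they act on $\Delta$ through $T\times D$.
So $\Delta$ is oligomorphic for $T\times D$.
The subset $D\subset\Delta$ is a block for this group, and its stabilizer acts on it through $D\times D$.
Hence there are at least $|D|$ orbits on $\Delta^3$, and $|D|$ is bounded.
This gives (ii) by Lemma~\ref{closure}.
It also shows that $H\neq1$, so $N_T(H)\neq T$.

Finally, let $T_1,\ldots,T_s$ be the factors moving $x$, and let $N_i\neq T_i$ be the normalizer of $(T_i)_x$ in $T_i$.
The projection of $M_x$ to $T_i$ lies in $N_i$, so $Mx$ maps equivariantly onto $\prod_{i\leq s}T_i/N_i$.
For $y\in Mx$, consider the least number of nontrivial components of an element of $M$ carrying $x$ to $y$.
This number takes all the values $0,1,\ldots,s$, and it depends only on the $G$-orbit of $(x,y)$.
So $s$ is less than the rank of $X$.
\end{proof}


\section{Permutation Modules}

\subsection{The regular case}

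\begin{prop}\label{regular-clean}
Every oligomorphic $\ell$-regular $G$-set $X$ is $G$-clean.
\end{prop}
\begin{proof}
We may assume that $X$ is transitive and faithful, and we use induction on its rank.
If the rank is $1$, then $X$ is a point.
Otherwise let $M$ be a minimal normal subgroup of $G$.
We claim that $X$ is $M$-clean.
This is clear if $\ell\nmid|M|$.
In the other case write $M=T_1\times\cdots\times T_a$ as in Lemma~\ref{minimal}.
Each orbit of $T_i$ is oligomorphic, and it is $\ell$-regular by (iii) of Lemma~\ref{closure}.
So the claim follows from Proposition~\ref{simple} and (iii) of Lemma~\ref{clean}.

Hence $\tau_G(X)=\tau_G(X/M)$.
The set $X/M$ is oligomorphic and $\ell$-regular.
Its rank is smaller than that of $X$, because at least two orbits on $X^2$ lie over its diagonal.
Therefore $\tau_G(X/M)=1$.
\end{proof}

\begin{prop}\label{semisimple}
If $X$ is an oligomorphic $\ell$-regular $G$-set, then $k[X]$ is semisimple.
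\end{prop}
\begin{proof}
The algebra $\End_G(k[X])$ has a basis formed by the incidence matrices $A_o$ of the orbits $o$ on $X^2$.
The trace of $A_oA_{o'}^{\rm t}$ is $|o|$ if $o=o'$, and is zero otherwise.
So the trace form is nondegenerate.
As nilpotent matrices have trace zero, the algebra is semisimple.

Let $S\subset k[X]$ be a simple submodule.
Choose $x\in X$ which occurs with nonzero coefficient in some element of $S$, and put $U=G_x$.
The orbits of $U$ have length prime to $\ell$, so
\[
k[X]=k[X]^U\oplus S_0,
\]
where $S_0$ is the kernel of $k[X]\to k[X/U]$.
By Proposition~\ref{regular-clean}, applied to $U$, the two summands have no common composition factor.
Hence $S=S^U\oplus(S\cap S_0)$.
The coefficient of $x$ vanishes on $S_0$, and therefore $S^U\neq0$.

By Frobenius reciprocity there is a nonzero homomorphism $k[Gx]\to S$.
So $S$ is the image of some $\phi\in\End_G(k[X])$.
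Since this algebra is semisimple, it contains $\psi$ with $\phi\psi\phi=\phi$.
Then $\phi\psi$ is an idempotent with image $S$.
Thus every simple submodule is a direct summand, and $k[X]$ is semisimple.
\end{proof}

\subsection{The general case}

\begin{prop}\label{length}
If $X$ is an oligomorphic $G$-set, then $\tau_G(X)$ and the length of $k[X]$ are bounded.
\end{prop}
\begin{proof}
The module $k[X]$ is self-dual, and $S\otimes S^*$ has a trivial composition factor for each simple module $S$.
So the length of $k[X]$ is at most $\tau_G(X^2)$, and it is enough to bound $\tau$.
We prove the following statement by induction on the rank of $Y$:
if $Y$ is a transitive oligomorphic $G$-set and $X\to Y$ is an equivariant map with bounded fibers,
then $\tau_G(X)$ is bounded.

We may assume that $X$ is transitive and faithful.
The kernel $G_0$ of the action on $Y$ has orbits of bounded length on $X$, so its order is prime to $\ell$.
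By Lemma~\ref{clean} we may replace $(G,X)$ by $(G/G_0,X/G_0)$.
Now $G$ is faithful on both $X$ and $Y$.
If $Y$ is a point, then $|X|$ is bounded.
Otherwise let $M$ be a minimal normal subgroup of $G$.
The set $Y/M$ has smaller rank than $Y$, and $X/M\to Y/M$ has bounded fibers.
If $\ell\nmid|M|$, then $\tau_G(X)=\tau_G(X/M)$, and we are done.

In the other case write $M=T_1\times\cdots\times T_a$ as in Lemma~\ref{minimal}.
Let $L_1\subset T_1$ be the image of the subgroup given by Lemma~\ref{smaller},
let $L_i\subset T_i$ be a $G$-conjugate of $L_1$, and put
\[
L=L_1\times\cdots\times L_a,\qquad G_1=N_G(L).
\]
By (ii) of Lemma~\ref{smaller}, each $G$-conjugate of $L$ is an $M$-conjugate, so $G=MG_1$.
By (i) of the same lemma and Proposition~\ref{regular-clean}, each orbit of $T_i$ is $L_i$-clean.
Hence $X$ is $L$-clean, and
\[
\tau_G(X)\leq\tau_{G_1}(X)=\tau_{G_1}(X/L).
\]
An orbit $Mx$ is a quotient of $\prod_iT_i/(T_i)_x$.
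This product has a bounded number of factors with more than one point,
and $L_i$ has a bounded number of orbits on the $i$-th factor.
So $X/L\to X/M$ has bounded fibers, and so has $X/L\to Y/M$.
Since $G_1$ and $G$ induce the same group on $Y/M$, the induction hypothesis shows that $\tau_{G_1}(X/L)$ is bounded.
\end{proof}

\subsection{The main result I}
We now remove the ultrafilter from the two preceding propositions.

\begin{thm}\label{main1}
For every sequence of positive integers $r_1,r_2,\ldots$ there is an integer $c$ with the following property.
Let a finite group $G$ act on a finite set $X$ with $|X^j/G|\leq r_j$ for $1\leq j\leq c$,
and let $k$ be an algebraically closed field of characteristic $\ell>c$.
\begin{enumerate}
\item[(i)] The module $k[X]$ has length at most $c$.
\item[(ii)] If no orbit on $X^c$ has length divisible by $\ell$, then $k[X]$ is semisimple.
\end{enumerate}
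\end{thm}
\begin{proof}
Otherwise, for each $n$ there is a triple $(G_n,X_n,k_n)$ violating the statement with $c=n$.
This sequence is oligomorphic, and $\ell$ is unbounded.
By Proposition~\ref{length}, part (i) holds for almost all $n$.
So (ii) fails for almost all $n$.
Each orbit on $X_n^m$ with $m\leq n$ is the image of an orbit on $X_n^n$, so the sequence is $\ell$-regular.
This contradicts Proposition~\ref{semisimple}.
\end{proof}


\section{Interpolation Categories}

\subsection{The category of permutation modules}
An object of the ultraproduct category is a sequence of finite-dimensional $k_nG_n$-modules.
A morphism is a sequence of homomorphisms, two sequences being identified if they agree for almost all $n$.
Kernels, cokernels, duals and tensor products are formed termwise.
Each $o\in\calo_m$ gives an object $k[o]$ of $\calt$.
Let $\calp$ be the full subcategory of finite direct sums of these objects.
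It is a part of the category of permutation modules of \cite{HS-oligo}.

\begin{lem}\label{perm}
The $K$-linear symmetric tensor category $\calp$ is determined by the system of orbits and the measure.
\end{lem}
\begin{proof}
The space $\Hom(k[o],k[o'])$ has a basis formed by the incidence matrices $A_a$ of the orbits $a\subset o\times o'$.
For $b\subset o'\times o''$ and $e\subset o\times o''$, the coefficient of $A_e$ in $A_bA_a$ is a sum
over the orbits $d\subset o\times o'\times o''$ with projections $a$, $b$, $e$.
The term indexed by $d$ is the size of a fiber of $d\to e$.
The identity morphisms, the tensor products of objects and of basis elements,
and the associativity and symmetry constraints are read off from the system of orbits.
\end{proof}

\subsection{The main result II}

\begin{thm}\label{main2}
Let $X_n$ be an oligomorphic sequence of $G_n$-sets, and suppose that $K$ has characteristic zero.
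\begin{enumerate}
\item[(i)] The category $\calt$ is pre-Tannakian.
\item[(ii)] It is semisimple if and only if $\mu$ is regular.
In this case it is the Karoubian envelope of $\calp$.
\item[(iii)] Suppose that $\mu$ is quasi-regular.
Then $\calt$ has enough projective objects.
Let $\calt'$, $K'$, $\mu'$ come from a second choice of groups, sets, fields and ultrafilter with the same system of orbits,
and let $\sigma\colon K\to K'$ be an isomorphism with $\sigma\circ\mu=\mu'$.
Then there is a $\sigma$-linear symmetric tensor equivalence $\calt\to\calt'$.
\end{enumerate}
\end{thm}
\begin{proof}
If almost all $k_n$ have characteristic zero, then $\mu$ is regular,
and the conclusions of Propositions~\ref{semisimple} and \ref{length} follow from Maschke's theorem.
So we may use these conclusions in all cases.

By Proposition~\ref{length}, applied to the sets $X^m$, each object of $\calt$ is a sequence of modules of bounded length.
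Since $k_n$ is algebraically closed, the dimension of a space of homomorphisms is at most the product of the two lengths.
The subcategory $\calt$ is closed under subquotients, tensor products and duals.
This proves (i).

If $\mu$ is regular, then each $k[X^m]$ is semisimple by Proposition~\ref{semisimple}.
Hence each object of $\calt$ is semisimple and is a direct summand of an object of $\calp$.
Conversely, if the length of an orbit $o$ is zero in $K$, then the surjection $k[o]\to{\bf1}$ does not split.
This proves (ii).

For (iii), choose $x\in X^j$ such that all orbits of $U=G_x$ on tuples have nonzero length in $K$, and let $o_0=Gx$.
This is a condition on $o_0$ and $\mu$ alone.
By (ii) for the group $U$, each object of $\calt$ is semisimple on restriction to $U$.
Let $A$ be a finite direct sum of objects $k[X^m]$.
Then the functor
\[
\Hom_G(k[o_0]\otimes A,-)=\Hom_U(A,-)
\]
is exact on $\calt$, so $k[o_0]\otimes A$ is projective.
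If $S$ is a subquotient of $A$, then there is a $U$-equivariant surjection $A\to S$,
and it induces a $G$-equivariant surjection $k[o_0]\ot A\to S$.

Let $\calq\subset\calp$ be the full subcategory of finite direct sums of the $k[o]$ with $o\subset o_0\times X^m$ for some $m$.
We have shown that its objects are projective and that every object of $\calt$ is a quotient of one of them.
Therefore $\calt$ is equivalent to the category of finitely presented contravariant linear functors on $\calq$.
The same holds for $\calt'$ and the corresponding subcategory $\calq'$.
By Lemma~\ref{perm} we have a $\sigma$-linear equivalence $\calq\to\calq'$,
and it extends to an equivalence $\Phi\colon\calt\to\calt'$.

The subcategory $\calq$ is closed under tensor products.
The bifunctors $\Phi(S_1\otimes S_2)$ and $\Phi(S_1)\otimes\Phi(S_2)$ are exact in each variable,
and Lemma~\ref{perm} identifies them on $\calq\times\calq$.
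By taking projective presentations, this identification extends uniquely to $\calt\times\calt$.
It respects the associativity and symmetry constraints, since this can be checked on $\calq$.
Finally, an equivalence which respects tensor products carries a unit object to a unit object.
\end{proof}


\section{Classical Groups over Finite Rings}

\subsection{Quadratic spaces}
Let $p$ be any prime, and let $R$ be a ring, not necessarily commutative, whose order is a power of $p$.
Fix an involution $a\mapsto\bar a$ of $R$, a central element $\epsilon$ with $\epsilon\bar\epsilon=1$,
and an additive subgroup $\Lambda$ such that $\bar a\Lambda a\subset\Lambda$ for all $a\in R$ and
\[
\{\,a-\epsilon\bar a\mid a\in R\,\}\subset\Lambda\subset\{\,a\in R\mid a=-\epsilon\bar a\,\}.
\]
For a finite projective right module $Q$, let $\Quad(Q)$ be the group of sesquilinear forms on $Q$
modulo the forms $\gamma$ with $\gamma(x,y)=-\epsilon\overline{\gamma(y,x)}$ and $\gamma(x,x)\in\Lambda$ for all $x,y$.
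A \emph{quadratic space} is such a module with a class $[\beta]\in\Quad(Q)$.
It is \emph{unimodular} if $\beta(x,y)+\epsilon\overline{\beta(y,x)}$ is a perfect pairing.
The \emph{hyperbolic plane} $\mathbf H$ is $R^2$ with $\beta((a,b),(a',b'))=\bar ab'$.

Fix a unimodular quadratic space $X_0$, possibly zero.
Let $X_n$ be the orthogonal sum of $X_0$ and $\mathbf H^n$, and let $G_n$ be its group of isometries.
For commutative $R$ with trivial involution, $(\epsilon,\Lambda)=(-1,R)$ gives symplectic groups
and $(\epsilon,\Lambda)=(1,0)$ gives orthogonal groups.
Nontrivial involutions give unitary groups,
and the exchange involution on $A\times A^{\rm op}$ gives general linear groups over $A$.
We use the following form of Witt's theorem, proved in \cite{first} for all semiperfect rings.

\begin{prop}[First]\label{witt}
Every isometry between two direct summands, not necessarily orthogonal ones, of a unimodular quadratic space over $R$
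extends to an isometry of the whole space.
\end{prop}

\subsection{Lengths of orbits}

\begin{lem}\label{count}
For each $m$ the following statements hold for all large $n$.
\begin{enumerate}
\item[(i)] Every orbit of $G_n$ on $X_n^m$ contains a tuple of vectors in $\mathbf H^d$, where $d$ depends only on $m$.
The natural map $X_n^m/G_n\to X_{n+1}^m/G_{n+1}$ is bijective.
\item[(ii)] The length of each orbit, and the size of the fibers of each coordinate projection between orbits,
is given by a polynomial in $p^n$ with rational coefficients.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Q^\vee=\Hom_R(Q,R)$.
A tuple in $X_n^m$ is the same as a homomorphism of left modules $X_n^\vee\to R^m$.
We consider the tuples with a given image $B\subset R^m$.
Let $Q^\vee\to B$ be a projective cover, with kernel $B_0$.
A surjection $X_n^\vee\to B$ has exactly
\begin{equation}\label{lifts}
|\Hom_R(X_0^\vee,B_0)|\cdot|B_0|^{2n}
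\end{equation}
lifts to $Q^\vee$.
They are all surjective, so they correspond to split injections $Q\to X_n$.
For $\xi\in\Quad(Q)$, let $E_n(\xi)$ be the set of split injections which pull the form of $X_n$ back to $\xi$.
By Proposition~\ref{witt}, this set is empty or a single orbit.

Choose $d$ such that each of the finitely many modules $Q$ is a direct summand of $R^d$.
Extend a representative of $\xi$ to a form $\sum_i\bar x_i\lambda_i(y)$ on $R^d$, with linear forms $\lambda_i$.
Then $x\mapsto(x_i,\lambda_i(x))_{1\leq i\leq d}$ is an element of $E_n(\xi)$ with image in $\mathbf H^d$.
This proves the first assertion of (i).
The maps between the finite sets of orbits are therefore surjective for $n\geq d$, and hence eventually bijective.

A homomorphism $Q\to X_n$ consists of $\iota\colon Q\to X_0$ and elements $f_1,g_1,\ldots,f_n,g_n$ of $Q^\vee$.
It is a split injection if and only if these elements and the image of $\iota^\vee$ generate $Q^\vee$.
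The form it induces is $\iota^*[\beta_0]+\sum_i[\bar f_ig_i]$, where $[\beta_0]$ is the form of $X_0$.
Let $C$ be a submodule of $Q^\vee$.
The number of homomorphisms inducing $\xi$ for which all $f_i$, $g_i$ and the image of $\iota^\vee$ lie in $C$ is
\begin{equation}\label{fourier}
\frac{1}{|\Quad(Q)|}\sum_\chi\chi(-\xi)
\Biggl(\sum_{{\rm im}\,\iota^\vee\subset C}\chi(\iota^*[\beta_0])\Biggr)
\Biggl(\sum_{f,g\in C}\chi([\bar fg])\Biggr)^{\!n},
\end{equation}
where $\chi$ runs over the complex characters of $\Quad(Q)$.
The function $\chi([\bar fg])$ is a bicharacter of $C$.
Its sum is $|C|$ times the order of its left kernel, which is a power of $p$.
By M\"obius inversion over $C$, the number $|E_n(\xi)|$ is a polynomial in $p^n$.
The coefficients are rational because the values are.

By (i), for large $n$ the lifts of the tuples in a given orbit form the union of the $E_n(\xi)$ over a set of classes $\xi$
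which is independent of $n$.
Dividing by (\ref{lifts}), we see that orbit lengths, and hence their ratios, are rational functions of $p^n$ over $\bbQ$.
A rational function over $\bbQ$ with integral values at $p^n$ for all large $n$ is a polynomial.
Indeed, after subtracting its polynomial part, the values have bounded denominators and tend to zero.
This proves (ii).
\end{proof}

\subsection{The main result III}
Let $D$ be the polynomial with $D(p^n)=|G_n:G_{n-1}|$ for large $n$.
It gives the length of the orbit of the standard basis of a hyperbolic plane.
Let $\delta\in K$ be the class of the sequence $(p^n)$.
It is nonzero because $K$ has characteristic zero.

\begin{thm}\label{main3}
The interpolation category $\calt$ of the isometry groups $G_n$ acting on $X_n$ is pre-Tannakian with enough projective objects.
Up to tensor equivalence, it depends on the fields $k_n$ and the ultrafilter only through the pair $(K,\delta)$.
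It is semisimple if and only if $D(p^{-i}\delta)\neq0$ for all integers $i\geq0$.
\end{thm}
\begin{proof}
By Lemma~\ref{count}, the sequence is oligomorphic, its system of orbits does not depend on $\calf$,
and $\mu$ is obtained by evaluating fixed polynomials at $\delta$.
The stabilizer of the standard basis of $\mathbf H^j$ is conjugate to $G_{n-j}$,
so the orbit of this basis has length
\[
D(\delta)D(p^{-1}\delta)\cdots D(p^{1-j}\delta)
\]
in $K$.
By (i) of Lemma~\ref{count}, every orbit is a quotient of one of these.
Hence $\mu$ is regular if and only if $D(p^{-i}\delta)\neq0$ for all $i\geq0$.

The elements $p^{-i}\delta$ are distinct, so there is $j$ such that $D(p^{-i}\delta)\neq0$ for all $i\geq j$.
As a $G_{n-j}$-set, $X_n$ is a union of $|R|^{2j}$ copies of $X_{n-j}$.
The criterion just proved, with $p^{-j}\delta$ in place of $\delta$, shows that the measure for $G_{n-j}$ is regular.
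Thus $\mu$ is quasi-regular, and Theorem~\ref{main2} applies.
\end{proof}

\begin{exam}\label{symplectic}
Let $R$ be a finite commutative local ring with residue field $\bfF_q$,
let $G_n=\Sp_{2n}(R)$ act on $X_n=R^{2n}$, and put $t=(q^{2n})\in K$.
Counting hyperbolic pairs gives
\[
D(p^n)=|R|^{4n-1}(1-q^{-2n}).
\]
So $\calt$ is semisimple if and only if $t\neq q^{2i}$ for all $i\geq0$.

The bicharacter in (\ref{fourier}) is now $\chi(f\wedge g)$.
It is $R$-balanced, and every cyclic submodule is isotropic.
Hence a maximal isotropic submodule $C_1$ of $C$ is equal to its orthogonal, and the sum of the bicharacter is $|C_1|^2$.
This and $|B_0|^2$ are powers of $q^2$.
Therefore $\mu$ is given by polynomials in $t$, and $\calt$ depends only on $(K,t)$.
\end{exam}

\begin{exam}\label{quadratic}
Let $q$ be even, and let $G_n=\Sp_{2n}(\bfF_q)$ act on the set $X_n$ of quadratic forms whose polarization is the symplectic form $f$.
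There are two orbits, of lengths $\frac12q^n(q^n\pm1)$, with stabilizers ${\rm O}^\pm_{2n}(\bfF_q)$.
For $Q\in X_n$, the map $v\mapsto Q+f(v,\cdot)^2$ is a bijection $\bfF_q^{2n}\to X_n$ which is equivariant for the stabilizer of $Q$.
So the orbits on $X_n^{m+1}$ correspond to the orbits of the two orthogonal groups on $m$-tuples of vectors.
By Lemma~\ref{count} and the proof of Theorem~\ref{main3}, the system of orbits does not depend on $\calf$,
and $\mu$ is quasi-regular and polynomial in $\delta=(2^n)$.
Hence $\calt$ is pre-Tannakian with enough projective objects, and it depends only on $(K,\delta)$.
Since
\[
|{\rm O}^\pm_{2n}(\bfF_q):{\rm O}^\pm_{2n-2}(\bfF_q)|=q^{2n-2}(q^n\mp1)(q^{n-1}\pm1),
\]
it is semisimple if and only if the class of $(q^{2n})$ in $K$ differs from $q^{2i}$ for all $i\geq0$.
\end{exam}

\end{document}
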